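\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{maintheorem}{Cone Theorem}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dn}{{\neg\neg}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Win}{{\rm Win}}
\newcommand{\upto}{\upharpoonright}
\newcommand{\fr}{{}^\smallfrown}
\newcommand{\Cof}{{\tt Cofinite}}
\newcommand{\Err}{{\tt Error}}
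\newcommand{\Eff}{{\bf Eff}}
\newcommand{\Me}{{\tt Merlin} }
\newcommand{\Mer}{{\tt Merlin}}
\newcommand{\Ar}{{\tt Arthur} }
\newcommand{\Art}{{\tt Arthur}}
\newcommand{\Ni}{{\tt Nimue} }
\newcommand{\Nim}{{\tt Nimue}}

\title[A cone theorem for Lawvere-Tierney topologies]
{A cone theorem for Lawvere-Tierney topologies on the effective topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every automorphism of the lattice of Lawvere-Tierney topologies on the effective topos fixes all topologies above the topology of some ultrafilter on $\N$.
The same holds for every isomorphism between the subtopos lattices of two subtoposes, provided that one of them is given by an oracle with the finite intersection property, for instance a Turing oracle or a filter.
This is a counterpart, for the whole lattice of subtoposes, of the Nerode-Shore cone theorem for the Turing degrees.
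We also show that homogeneity fails as badly as possible: there are $2^{2^{\aleph_0}}$ subtoposes of the effective topos whose lattices of subtoposes are pairwise non-isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

The subtoposes of Hyland's effective topos $\Eff$ \cite{Hyl} are mathematical worlds which range from computable mathematics to classical set theory.
In this article we ask how much of such a world is determined by its position among the other worlds.

Subtoposes correspond to Lawvere-Tierney topologies, and these form a lattice which contains the Turing degrees.
Building on Lee-van Oosten \cite{LvO}, Kihara \cite{Kih} identified this lattice with a degree structure whose reductions are games between \Art, \Ni and \Mer.
This description has been used to compare particular topologies, and to study several parts of the lattice: the degrees of partial functions (Kihara-K.~M.~Ng \cite{KN1}), the degrees of filters (Kihara-M.~Ng \cite{KN2}), and a reversed copy of the Turing degrees (Abou Samra-Madore \cite{AM}).

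For any degree structure, the basic global questions are whether it has a nontrivial automorphism, and whether its upper cones are isomorphic to each other.
For the Turing degrees, Nerode-Shore \cite{NS} proved that every automorphism is the identity on some cone.
A version of their theorem for isomorphisms between cones led to the refutation of Rogers' homogeneity conjecture by Shore \cite{Sho}.
Slaman-Woodin \cite{SW} lowered the base of the cone to $\mathbf{0}''$, and a proof of rigidity has recently been announced \cite{OAI}.
For topologies, these questions have a direct meaning, since the cone $[g,\top]$ above $g$ is, with the order reversed, the lattice of subtoposes of the topos given by $g$.
We are not aware of any published restriction on the isomorphisms between these lattices.

Call a topology {\em centred} if it is given by an oracle in which, for each query, the sets available to \Ni have the finite intersection property.
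The identity topology, the Turing degrees, Lifschitz' topology, Pitts' topology and the topologies of all proper filters are centred.
Our main result is the following (Theorem \ref{thm:cone}).

\begin{maintheorem}
Let $g$ and $g'$ be Lawvere-Tierney topologies on $\Eff$, where $g$ is centred, and let $\Phi\colon[g,\top]\to[g',\top]$ be an order isomorphism.
Then there is an ultrafilter $\U$ on $\N$, whose topology lies above $g$ and $g'$, such that $\Phi(x)=x$ for every topology $x$ above that of $\U$.
\end{maintheorem}

In particular, this applies to every automorphism of the whole lattice.
Nothing is assumed about $\Phi$ except that it is an order isomorphism, and the proof is in ZFC.
We also show that the cones have $2^{2^{\aleph_0}}$ isomorphism types (Theorem \ref{thm:homogeneity}).
We do not prove that the lattice is rigid: as in \cite{NS}, the base of the cone depends on $\Phi$.

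The classical proofs code a set of numbers into the countably many degrees below a given degree, and then estimate the complexity of decoding it.
No such estimate is available here, since a topology is a third-order object and can have uncountably many predecessors.
Our proof does not code arithmetic.
Instead, we mark each natural number with an ultrafilter, which still carries information after any Turing oracle is added.

In Section \ref{sec:games}, we construct these ultrafilters.
In Section \ref{sec:iso}, we use them to show that, relative to a single Turing oracle, an isomorphism preserves the {\em uniformity} of continuum many families of reductions.
In Section \ref{sec:cone}, we deduce the Cone Theorem, first for total oracles and then in general.

\subsection{Notations}

We write $\cc=2^{\aleph_0}$, and identify $k\in\N$ with $\{0,\dots,k-1\}$.
Tuples and finite strings are coded bijectively by numbers.
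For $A,C\subseteq\N$, put $A\oplus C=(\{0\}\times A)\cup(\{1\}\times C)$.
We call $\langle 0,a\rangle$ a {\em left} output, and $\langle 1,a\rangle$ a {\em right} output.
The letters $\beta,\gamma,\delta$ always denote total functions on $\N$, and $S$ denotes an infinite computable set of indices.

\section{Games and ultrafilters}\label{sec:games}

\subsection{Oracles and strategies}

We use the bilayer functions of \cite{Kih}, where we identify a secret input with the set of answers which it allows.

\begin{definition}
An {\em oracle} is a set $g\subseteq\N\times\mathcal{P}(\N)$.
Its {\em fibre} at $n$ is $g[n]=\{A:(n,A)\in g\}$, and $\dom(g)=\{n:g[n]\neq\emptyset\}$.
The oracle is {\em total} if $\dom(g)=\N$.
\end{definition}

\begin{example}
A partial multifunction $h$ is regarded as the oracle $\{(n,h(n)):n\in\dom(h)\}$.
In this article, {\em all multifunctions have nonempty values}.
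Functions are regarded as single-valued multifunctions.
A nonempty family $\mathcal{A}\subseteq\mathcal{P}(\N)$ is regarded as the total oracle $\N\times\mathcal{A}$.
Examples are filters, Pitts' family $\Cof=\{\N\setminus n:n\in\N\}$ \cite{Pit}, and $\Err_{1/k}=\{k\setminus\{i\}:i<k\}$ for $k\geq 2$.
\end{example}

In a round of the game for $g$, \Ar makes a query $n$, \Ni secretly chooses $X\in g[n]$, and \Me tells \Ar an element of $X$.
A {\em strategy} is a partial function $\tau$, not necessarily computable, which maps a string of answers either to ``query $n$'' or to ``output $a$.''
Let $\Win_g(\tau,A)$ be the least set of strings which contains $\sigma$ whenever
\begin{itemize}
\item $\tau(\sigma)$ outputs an element of $A$, or
\item $\tau(\sigma)$ is a query $n$, and there is $X\in g[n]$ such that $\sigma\fr a\in\Win_g(\tau,A)$ for all $a\in X$.
\end{itemize}
We say that {\em $\tau$ forces $A$ with $g$} if the empty string belongs to $\Win_g(\tau,A)$.
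This means that \Ni can ensure that the play ends with an output in $A$.
Let $\tau_{e,n}$ be the strategy computed by the $e$th program with parameter $n$.

\begin{definition}
We write $x\leq g$ if there is $e$ such that $\tau_{e,n}$ forces $A$ with $g$ for all $(n,A)\in x$.
We say that $x_s\leq g_s$ {\em uniformly in $s\in B$} if a single program, given $s$ as an extra parameter, witnesses $x_s\leq g_s$ for every $s\in B$.
\end{definition}

The set $B$ need not be computable, and nothing is required for $s\notin B$.
The relation $\leq$ is the preorder $\leq_{LT}$ of \cite{Kih}.
Its transitivity is proved by substituting strategies for queries, so uniform reductions can also be composed.
Define
\begin{align*}
\textstyle\bigsqcup_{s\in B}g_s&=\{(\langle s,n\rangle,A):s\in B,\ (n,A)\in g_s\},\\
x\sqcap y&=\{(\langle n,m\rangle,A\oplus C):(n,A)\in x,\ (m,C)\in y\}.
\end{align*}
The binary join $x\sqcup y$ is defined by using even and odd queries.

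\begin{fact}[Kihara \cite{Kih}; see also \cite{AM,LvO}]\label{fact:lattice}
The $\leq$-degrees of oracles are order isomorphic to the Lawvere-Tierney topologies on $\Eff$.
They form a distributive lattice with join $\sqcup$ and meet $\sqcap$.
The greatest degree $\top$ consists of the oracles which have $\emptyset$ in some fibre.
The greatest of the remaining degrees is the double negation topology $\dn$, which is the degree of $\Err_{1/2}=\{\{0\},\{1\}\}$.
\end{fact}

We often identify an oracle with its degree.
In a statement about uniformity, however, we always mean fixed representatives.

We write $x\leq_*g$ if $x\leq g\sqcup\beta$ for some function $\beta$.
On families of sets, this is the gamified Kat\v{e}tov order of \cite{KN2}.
A noncomputable strategy can evaluate $\beta$ by itself, and a single function can code countably many strategies.
Hence we have the following, which we use constantly.

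\begin{obs}\label{obs:star}
We have $x\leq_*g$ if and only if, for each $n\in\dom(x)$, some strategy forces all members of $x[n]$ with $g$.
If $x_s\leq_*g_s$ for each $s\in B\subseteq\N$, then there is $\beta$ such that $x_s\leq g_s\sqcup\beta$ uniformly in $s\in B$.
In particular, if $x_s\leq_*g$ for each $s\in B$, then $\bigsqcup_{s\in B}x_s\leq_*g$.
\end{obs}

The next lemma goes back to Phoa \cite{Pho}; see also the generalized Phoa theorem in \cite{KN2}.

\begin{lemma}\label{lem:phoa}
If $x\not\leq g$ and $x<\top$, then there is a partial multifunction $h\leq x$ such that $h\not\leq g$.
If $x$ is total, then $h$ can be chosen to be total.
\end{lemma}

\begin{proof}
For each $e$, the map $n\mapsto\tau_{e,\langle e,n\rangle}$ does not reduce $x$ to $g$.
So there is $(n_e,A_e)\in x$ such that $\tau_{e,\langle e,n_e\rangle}$ does not force $A_e$ with $g$.
For $e\in\N$ and $n\in\dom(x)$, choose $h(\langle e,n\rangle)\in x[n]$, subject to $h(\langle e,n_e\rangle)=A_e$.
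Then $h\leq x$, and no $e$ witnesses $h\leq g$.
\end{proof}

\subsection{Intersection properties}

\begin{definition}
An oracle is {\em $k$-linked} if any $k$ members of the same fibre, with repetition allowed, have a common element.
It is {\em linked} if it is $2$-linked, and {\em centred} if it is $k$-linked for all $k$.
It is {\em filtered} (respectively, {\em ultra}) if the upward closure of each nonempty fibre is a proper filter (respectively, an ultrafilter).
\end{definition}

Partial multifunctions are filtered, and functions are ultra.
Each of these classes of oracles is closed under $\sqcup$ and $\bigsqcup$.
Part (1) of the next lemma is from Lee-van Oosten \cite[Proposition 4.17]{LvO}.
The other parts are the usual facts about iterated sums of filters; see \cite{Bla,KN2}.

\begin{lemma}\label{lem:forced}
Let $g_\tau$ be the family of all sets which $\tau$ forces with $g$, and assume $g_\tau\neq\emptyset$.
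\begin{enumerate}
\item If $g$ is $k$-linked, then so is $g_\tau$.
\item If $g$ is filtered, then $g_\tau$ is a proper filter.
\item If $g$ is ultra, then $g_\tau$ is an ultrafilter.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Win(A)$ for $\Win_g(\tau,A)$, which is monotone in $A$.
Under the respective hypotheses, the following hold for all $\sigma\in\Win(A_0)$.
\begin{enumerate}
\item If $\sigma\in\Win(A_i)$ for all $i<k$, then $\bigcap_{i<k}A_i\neq\emptyset$.
\item If $\sigma\in\Win(A_1)$, then $\sigma\in\Win(A_0\cap A_1)$.
\item For every $A$, we have $\sigma\in\Win(A)\cup\Win(\N\setminus A)$.
\end{enumerate}
We use induction on the stage at which $\sigma$ enters $\Win(A_0)$.
All three are clear if $\tau(\sigma)$ is an output.
Suppose that it is a query.
For (1), pass to a common element of the $k$ witnessing sets.
For (2), take a member of the fibre included in both witnessing sets.
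For (3), the witnessing set is covered by $\{a:\sigma\fr a\in\Win(A)\}$ and $\{a:\sigma\fr a\in\Win(\N\setminus A)\}$, so one of these includes a member of the fibre.
\end{proof}

\begin{lemma}\label{lem:centred}
For $k\geq 2$, an oracle $g$ is $k$-linked if and only if $\Err_{1/k}\not\leq_*g$.
In particular, $g$ is linked if and only if $\dn\not\leq_*g$.
Moreover, $g$ is centred if and only if $g\leq\U$ for some nonprincipal ultrafilter $\U$.
\end{lemma}

\begin{proof}
Suppose that $A_0,\dots,A_{k-1}\in g[n]$ have empty intersection.
\Ar queries $n$, and on receiving $a$ he outputs the least $i$ with $a\notin A_i$.
By playing $A_i$, \Ni excludes the output $i$.
Thus $\Err_{1/k}\leq_*g$.
The converse follows from Lemma \ref{lem:forced}(1).
Consequently, an oracle below a centred oracle is centred.

If $g$ is centred, then the sets $\{\sigma\in\N^{<\N}:|\sigma|>n,\ \sigma(n)\in A\}$ for $(n,A)\in g$, together with the cofinite subsets of $\N^{<\N}$, have the finite intersection property.
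Any ultrafilter containing them lies above $g$.
\end{proof}

A centred topology is thus far from $\dn$: no Turing oracle raises it to $\dn$.
We will use filtered and ultra oracles to cancel one side of a meet.

\begin{lemma}\label{lem:cancel}
\begin{enumerate}
\item If $x\sqcap y\leq g$, where $g$ is filtered and $y$ is not linked, then $x\leq g$.
\item If $x\sqcap y\leq g$, where $g$ is ultra and $y\not\leq_*g$, then $x\leq g$.
\item Let $(T_s)_{s\in S}$ be ultra oracles, and let $B\subseteq S$.
Assume that $x\sqcap y\leq T_s$ uniformly in $s\in S$, that $y\not\leq_*\bigsqcup_{s\notin B}T_s$, and that $z\leq T_s$ uniformly in $s\in B$.
Then $x\sqcap z\leq T_s$ uniformly in $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Fix $m$ and disjoint $C_0,C_1\in y[m]$.
For $(n,A)\in x$, the given strategy for $\langle n,m\rangle$ forces both $A\oplus C_0$ and $A\oplus C_1$.
Hence it forces $A\oplus\emptyset$.

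(2)
Fix $m\in\dom(y)$ with $y[m]\not\leq_*g$.
For $(n,A)\in x$, the strategy for $\langle n,m\rangle$ forces $A\oplus C$ for all $C\in y[m]$.
If it also forced $\emptyset\oplus\N$, then it would force all the sets $\emptyset\oplus C$, contrary to the choice of $m$.
So, by Lemma \ref{lem:forced}(3), it forces $\N\oplus\emptyset$, and hence $A\oplus\emptyset$.

(3)
Fix $m\in\dom(y)$ with $y[m]\not\leq_*\bigsqcup_{s\notin B}T_s$.
Let $s\in S$ and $(n,A)\in x$, and consider the given strategy for $s$ and $\langle n,m\rangle$.
It always forces $A\oplus\N$ with $T_s$.
If $s\notin B$, then it forces $A\oplus\emptyset$ by the proof of (2).
To solve $x\sqcap z$, \Ar first runs this strategy.
A left output solves the instance of $x$.
A right output occurs only if $s\in B$, and then he continues with the reduction of $z$ to $T_s$.
\end{proof}

\subsection{Independent ultrafilters}

For ultrafilters $(u_s)_{s\in S}$ on $\N$ and a nonempty set $B\subseteq S$, we write
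\[
F_B=\bigcap_{s\in B}u_s,\qquad u_{-B}=\bigsqcup_{s\in S\setminus B}u_s,\qquad u_S=\bigsqcup_{s\in S}u_s.
\]
Clearly $F_B\leq u_s$ for each $s\in B$.

\begin{definition}
The sequence $(u_s)_{s\in S}$ is {\em independent over} a set $\G$ of oracles if, for each $f\in\G$, nonempty $B\subseteq S$, strategy $\tau$ and set $H\subseteq\N$, there is $C\in F_B$ with the following property:
if $\tau$ forces $H\oplus C$ with $f\sqcup u_{-B}$, then it also forces $H\oplus(\N\setminus C)$ with $f\sqcup u_{-B}$.
\end{definition}

We construct such sequences by adapting Kunen's construction of Rudin-Keisler incomparable ultrafilters \cite{Kun}.
It will be important that the members of $\G$ are arbitrary oracles.

\begin{lemma}\label{lem:independent}
If $|\G|\leq\cc$, then there is a sequence $(u_s)_{s\in S}$ of nonprincipal ultrafilters which is independent over $\G$.
\end{lemma}

\begin{proof}
Given sets $C_\xi\subseteq\N$ for $\xi<\cc$, and $I\subseteq\cc$, an {\em $I$-cell} is a finite intersection of sets $C_\xi$ or $\N\setminus C_\xi$ with distinct indices $\xi\in I$.
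Fix such sets for which all $\cc$-cells are infinite \cite[Chapter 7]{Jec}.
We build increasing filters $\mathcal{F}_s$ for $s\in S$, starting with the cofinite filter, and a decreasing set $I$, starting with $\cc$.
We maintain the condition that every $I$-cell meets every member of every $\mathcal{F}_s$.
This condition is preserved at limits, where we take unions of filters and intersections of index sets.

A set $X$ can be {\em decided} in $\mathcal{F}_s$, that is, $X$ or its complement can be added to $\mathcal{F}_s$, at the cost of finitely many indices.
Indeed, if adding $X$ violates the condition, then $A\cap X\cap K=\emptyset$ for some $A\in\mathcal{F}_s$ and some $I$-cell $K$.
In that case we add $K$ to $\mathcal{F}_s$, and remove the indices of $K$ from $I$.

List all quadruples $(f,B,\tau,H)$ in order type $\cc$.
Each quadruple will use up only countably many indices, so $I$ never becomes empty during the construction.
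To treat $(f,B,\tau,H)$, choose $\xi\in I$ and remove it from $I$.
We now carry out the inductive definition of $\Win_{f\sqcup u_{-B}}(\tau,H\oplus C_\xi)$.
If $E$ is the set of strings obtained so far, we first decide all the sets $\{a:\sigma\fr a\in E\}$, for $\sigma\in\N^{<\N}$, in all $\mathcal{F}_s$ with $s\notin B$.
Then the next step of the inductive definition gives the same result for all ultrafilters $u_s\supseteq\mathcal{F}_s$.
As there are only countably many strings, a fixed point is reached at a countable ordinal.
At that point, it is settled permanently whether $\tau$ forces $H\oplus C_\xi$ with $f\sqcup u_{-B}$.

If it does, put $C=\N\setminus C_\xi$, and otherwise put $C=C_\xi$.
In both cases $C$ satisfies the required implication.
We add $C$ to $\mathcal{F}_s$ for all $s\in B$.
These filters have not changed since $\xi$ was removed from $I$, so our condition is preserved.
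After all quadruples have been treated, extend each $\mathcal{F}_s$ to an ultrafilter $u_s$.
\end{proof}

\begin{obs}\label{obs:independent}
If $(u_s)_{s\in S}$ is independent over $\{D\}$, and $D$ is linked, then $F_B\not\leq_*D\sqcup u_{-B}$ for every nonempty $B\subseteq S$.
\end{obs}

\begin{proof}
Otherwise, some strategy forces $\emptyset\oplus C$ for all $C\in F_B$.
By independence it forces two disjoint sets, which contradicts Lemma \ref{lem:forced}(1).
\end{proof}

We will meet strategies which are allowed to answer an instance of $F_B$ instead of the problem that we want to solve.
The next lemma replaces this alternative by a pair of disjoint sets (a coding oracle in the sense of \cite{AM}), which can later be cancelled by Lemma \ref{lem:cancel}(1).
Here $\{h(k)\}$ denotes the family whose only member is the set $h(k)$.

\begin{lemma}\label{lem:key}
Let $(u_s)_{s\in S}$ be independent over $\{f\}$, let $h$ be a partial multifunction, and let $B_k\subseteq S$ be nonempty sets.
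Assume that
\[
\{h(k)\}\sqcap F_{B_k}\leq f\sqcup u_{-B_k}\sqcup\beta\quad\mbox{uniformly in }k\in\dom(h).
\]
Then there is a total oracle $y$, which is not linked, such that $h\sqcap y\leq f\sqcup u_S\sqcup\beta$.
\end{lemma}

\begin{proof}
There are strategies $\rho_k$, computable from $\beta$ uniformly in $k\in\dom(h)$, such that $\rho_k$ forces $h(k)\oplus C$ with $f\sqcup u_{-B_k}$ for all $C\in F_{B_k}$.
By independence, there is $C_k$ such that $\rho_k$ forces both $h(k)\oplus C_k$ and $h(k)\oplus(\N\setminus C_k)$.
Put $Y=\{\langle k,a\rangle:k\in\dom(h),\ a\in C_k\}$ and $y=\{Y,\N\setminus Y\}$.
To solve $h\sqcap y$ on input $k$, \Ar runs $\rho_k$ and replaces a right output $a$ by $\langle k,a\rangle$.
\end{proof}

\section{Isomorphisms between cones}\label{sec:iso}

\subsection{Invariance of centred topologies}

Throughout this subsection, $g$ is centred and $\Phi\colon[g,\top]\to[g',\top]$ is an order isomorphism.
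Since $g<\dn<\top$, Fact \ref{fact:lattice} gives $g'<\dn$ and $\Phi(\dn)=\dn$.

We first recognize Turing oracles by means of minimal pairs.
We use the familiar trick that the longer of two initial segments of a function reveals how the shorter one continues; see e.g.~\cite{AM}.

\begin{lemma}\label{lem:bounded}
If $d\geq g$ is ultra, then $\Phi^{-1}(\Phi(d)\sqcup\beta)\leq_*d$ for every $\beta$.
\end{lemma}

\begin{proof}
Put $d'=\Phi(d)$.
Since $d'<\dn$, no computable strategy forces two different singletons with $d'$.
Hence we can define $\delta$ by recursion as follows.
For $n=2e+i$ with $i<2$, choose $\delta(n)\in\{2\beta(n),2\beta(n)+1\}$ so that $\tau_{e,\delta\upto n}$ does not force $\{\delta(n)\}$ with $d'$.
Let $x_i$ be the partial function $\delta\upto n\mapsto\delta(n)$, where $n\equiv i\pmod 2$.
Then $x_i\not\leq d'$ and $\beta\leq x_0\sqcup x_1$.
Moreover, $x_0\sqcap x_1$ is computable, since the longer input contains the answer to the shorter one.

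Put $z_i=\Phi^{-1}(d'\sqcup x_i)$.
Then $z_i\not\leq d$, and $z_0\sqcap z_1\leq d$ by distributivity.
By Lemma \ref{lem:cancel}(2), we have $z_0\leq_*d$ and $z_1\leq_*d$.
Hence $\Phi^{-1}(d'\sqcup\beta)\leq z_0\sqcup z_1\leq_*d$.
\end{proof}

\begin{prop}\label{prop:centred}
The map $\Phi$ sends centred degrees to centred degrees.
In particular, $g'$ is centred.
\end{prop}

\begin{proof}
Otherwise, by Lemma \ref{lem:centred}, there are an ultra oracle $d\geq g$ and $k\geq 2$ such that $\Err_{1/k}\leq_*\Phi(d)$.
Choose such a pair with $k$ as small as possible.
By Lemma \ref{lem:bounded}, after joining a function to $d$ we may assume that $\Err_{1/k}\leq d'$, where $d'=\Phi(d)$.
Since $d'<\dn$, we have $k\geq 3$.
Put $\ell=k-1$.
For $\gamma\colon\N\to\ell$, define
\[
h_\gamma(n)=\ell\setminus\{\gamma(n)\},\qquad y_\gamma=\{Y_0,Y_1\},\qquad Y_j=\{\langle n,p\rangle:p\in 2^\ell,\ p(\gamma(n))=j\}.
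\]

\begin{claim}
$h_\gamma\sqcap y_\gamma\leq\Err_{1/k}$.
\end{claim}

\begin{proof}
Suppose that the target is $h_\gamma(n)\oplus Y_j$.
\Ar keeps a set of candidates for the secret pair $(\gamma(n),j)$, starting with $\ell\times 2$.
As long as at least $k$ candidates remain, he lists $k$ of them, makes a query, and deletes the candidate whose position is returned.
\Ni excludes the position of the secret pair whenever it is listed.
In the end $\ell$ candidates remain, and the secret pair is among them.
If some $i<\ell$ is not the first coordinate of a candidate, then $i\in h_\gamma(n)$.
Otherwise, the candidates form the graph of some $p\in 2^\ell$, and $\langle n,p\rangle\in Y_j$.
\end{proof}

Put $x=\Phi^{-1}(d'\sqcup h_\gamma)$ and $y=\Phi^{-1}(d'\sqcup y_\gamma)$.
By the claim, $x\sqcap y\leq d$.
Since $\dn\leq y_\gamma\sqcup\gamma$, Lemma \ref{lem:bounded} gives
\[
\dn\leq y\sqcup\Phi^{-1}(d'\sqcup\gamma)\leq_*y.
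\]
So $y$ is not linked, and $x\leq d$ by Lemma \ref{lem:cancel}(1).
Thus $h_\gamma\leq d'$ for every $\gamma$.

On the other hand, $\Err_{1/\ell}\not\leq d'$ by the minimality of $k$.
So for each $e$ we can choose $\gamma(e)<\ell$ such that $\tau_{e,e}$ does not force $\ell\setminus\{\gamma(e)\}$ with $d'$.
Then $h_\gamma\not\leq d'$, a contradiction.
\end{proof}

\begin{definition}
An order isomorphism $\Psi\colon[D,\top]\to[D',\top]$ is {\em normal} if $D$ is ultra, $\Cof\leq D'$, and both $\Psi$ and $\Psi^{-1}$ preserve $\leq_*$.
\end{definition}

\begin{prop}\label{prop:normal}
There is an ultrafilter $D\geq g$ such that the restriction of $\Phi$ to $[D,\top]$ is normal.
If $g$ and $g'$ are nonprincipal ultrafilters, then $\Phi$ itself is normal.
\end{prop}

\begin{proof}
Since $g'$ is centred, there is a nonprincipal ultrafilter $d'\geq g'$, and the above results also apply to $\Phi^{-1}$.
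So $d=\Phi^{-1}(d')$ is centred, and there is an ultrafilter $D\geq d$.
For the second assertion, take $d'=g'$ and $D=g$.
We have $\Cof\leq d'\leq\Phi(D)$.
For $x\geq D$, Lemma \ref{lem:bounded}, applied to $(\Phi^{-1},d')$ and to $(\Phi,D)$, gives
\begin{align*}
\Phi(x\sqcup\beta)&=\Phi(x)\sqcup\Phi(d\sqcup\beta)\leq_*\Phi(x),\\
\Phi^{-1}(\Phi(x)\sqcup\beta)&=x\sqcup\Phi^{-1}(\Phi(D)\sqcup\beta)\leq_*x.
\end{align*}
Hence $\leq_*$ is preserved in both directions.
\end{proof}

\subsection{Preservation of uniformity}\label{sec:uniformity}

In this subsection, $\Psi\colon[D,\top]\to[D',\top]$ is normal.
For an arbitrary oracle $x$, we write $\Psi(x)$ for a fixed representative of the degree $\Psi(x\sqcup D)$, and $\Psi^{-1}(x)$ for a fixed representative of $\Psi^{-1}(x\sqcup D')$.
Up to equivalence, these maps preserve $\sqcup$, $\sqcap$, $\leq$ and $\leq_*$, and satisfy $\Psi^{-1}\Psi(x)\equiv x\sqcup D$ and $\Psi\Psi^{-1}(x)\equiv x\sqcup D'$.

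Uniform lower bounds of a sequence are captured by a single oracle.
For a nonempty set $B$, put
\[
M(g_s)_{s\in B}=\{(e,A):\tau_{e,s}\mbox{ forces $A$ with $g_s$ for every }s\in B\}.
\]
Then $x\leq M(g_s)_{s\in B}$ if and only if $x\leq g_s$ uniformly in $s\in B$.
Indeed, $M(g_s)_{s\in B}\leq g_s$ uniformly in $s\in B$, and by the $s$-$m$-$n$ theorem a uniform reduction can be turned into a single query to $M(g_s)_{s\in B}$.

\begin{lemma}\label{lem:transfer}
Assume that $\Psi(g_s)\leq_*g'_s$ for each $s\in S$.
Then there is $\beta$ such that, for every $x$, if $x\leq g_s$ uniformly in $s\in S$, then $\Psi(x)\leq g'_s\sqcup\beta$ uniformly in $s\in S$.
The same holds for $\Psi^{-1}$.
\end{lemma}

\begin{proof}
Put $Z=M(g_s)_{s\in S}$.
Then $\Psi(Z)\leq_*g'_s$ for each $s$, so there is $\beta$ such that $\Psi(Z)\leq g'_s\sqcup\beta$ uniformly in $s$.
Any $x$ as in the statement satisfies $x\leq Z$, and hence $\Psi(x)\leq\Psi(Z)$.
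\end{proof}

The same argument applies to each subset $B\subseteq S$, but the resulting function depends on $B$.
This is of no use to us, since no topology strictly below $\dn$ bounds uncountably many functions.
We need one function which works for all $B$ at once.
The first step is to see that, in the presence of $\Cof$, a nonuniform lower bound is $\leq_*$-below a uniform one.

\begin{lemma}\label{lem:boost}
Assume that $\Cof\leq g_s$ uniformly in $s\in S$.
Then there is $\beta$ such that, for every nonempty $B\subseteq S$ and every $x$,
\[
(\forall s\in B)\;x\leq g_s\quad\Longrightarrow\quad x\leq_*M(g_s\sqcup\beta)_{s\in B}.
\]
\end{lemma}

\begin{proof}
Call $e$ {\em $s$-good} if $\tau_{e,0}$ forces $\N$ with $g_s$, and let $\beta$ decide this relation.
Choose $r$ so that $\tau_{r,s}$ is the following strategy for $g_s\sqcup\beta$.
First obtain a number $N$ from $\Cof$.
Then run $\tau_{e,0}$ for all $s$-good $e\leq N$, one after another.
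Finally output $s$, together with the list of results labeled by the indices $e$.

Let $B$ and $x$ satisfy the hypothesis.
For $s\in B$ and $n\in\dom(x)$, choose $e(s,n)$ such that $\tau_{e(s,n),0}$ forces every member of $x[n]$ with $g_s$.
This index is $s$-good.
For $(n,A)\in x$, let $A^*$ be the set of all $\langle s,L\rangle$ such that $s\in B$ and $L$ is a list whose entry with label $e(s,n)$ exists and belongs to $A$.
For each $s\in B$, the strategy $\tau_{r,s}$ forces $A^*$.
Indeed, \Ni ensures that $N\geq e(s,n)$, that the run with index $e(s,n)$ ends in $A$, and that the other runs terminate.
Thus $(r,A^*)\in M(g_s\sqcup\beta)_{s\in B}$.
Given $n$ and the function $e(\cdot,\cdot)$, one can read off an element of $A$ from any element of $A^*$.
\end{proof}

\begin{theorem}\label{thm:uniformity}
Let $(T_s)_{s\in S}$ be ultra oracles above $D$.
Assume that, for each nonempty $B\subseteq S$, there is an oracle $F_B$ such that $F_B\leq T_s$ for each $s\in B$, and $F_B\not\leq_*\bigsqcup_{s\notin B}T_s$.
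Then there is a function $\gamma$ such that, for all nonempty $B\subseteq S$ and all oracles $z$,
\[
z\leq T_s\mbox{ uniformly in }s\in B\quad\Longrightarrow\quad\Psi(z)\leq\Psi(T_s)\sqcup\gamma\mbox{ uniformly in }s\in B.
\]
\end{theorem}

\begin{proof}
Put $Q_s=F_{S\setminus\{s\}}$ and $Q'_s=\Psi(Q_s)$.
Then $Q_t\leq T_s$ for $t\neq s$, and $Q_s\not\leq_*T_s$.
We first choose four functions, none of which depends on $B$ or $z$.

By Observation \ref{obs:star} followed by Lemma \ref{lem:boost}, there is $\beta_0$ such that the oracles $T'_s=\Psi(T_s)\sqcup\beta_0$ have the following properties.
\begin{itemize}
\item[(a)] $Q'_t\leq T'_s$ uniformly in the pairs $(s,t)$ with $s\neq t$.
\item[(b)] If $B\neq\emptyset$ and $x\leq\Psi(T_s)$ for each $s\in B$, then $x\leq_*M(T'_s)_{s\in B}$.
\end{itemize}
By normality and two applications of Lemma \ref{lem:transfer}, there are $\beta_1$ and $\beta_2$ such that the following hold, where all reductions are uniform in $s\in S$.
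\begin{itemize}
\item[(c)] If $x\leq T'_s$, then $\Psi^{-1}(x)\leq T_s\sqcup\beta_1$.
\item[(d)] If $x\leq T_s\sqcup\beta_1$, then $\Psi(x)\leq T'_s\sqcup\beta_2$.
\end{itemize}
Next, put
\[
I_s=\{(e,A):\tau_{e,m}\mbox{ forces $A\oplus C$ with $T'_s\sqcup\beta_2$ for all }(m,C)\in Q'_s\}.
\]
Then $I_s\sqcap Q'_s\leq_*\Psi(T_s)$, so $\Psi^{-1}(I_s)\sqcap Q_s\leq_*T_s$.
The join of $T_s$ with a function is ultra, so Lemma \ref{lem:cancel}(2) gives $\Psi^{-1}(I_s)\leq_*T_s$.
Hence $I_s\leq_*\Psi(T_s)$ for each $s$, and there is $\gamma$ such that
\begin{itemize}
\item[(e)] $I_s\leq\Psi(T_s)\sqcup\gamma$ uniformly in $s\in S$.
\end{itemize}

We show that this $\gamma$ works.
Assume that $z\leq T_s$ uniformly in $s\in B$.
Put
\[
O'=\bigsqcup_{t\in B}Q'_t,\qquad Z'=M(T'_s)_{s\in B}.
\]
Then $O'\sqcap Z'\leq T'_s$ uniformly in {\em all} $s\in S$.
Indeed, an input for $O'$ specifies some $t\in B$.
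If $t\neq s$, then \Ar solves the instance of $O'$ by (a).
If $t=s$, then $s\in B$, so he can solve the instance of $Z'$.
By (c),
\[
\Psi^{-1}(O')\sqcap\Psi^{-1}(Z')\leq T_s\sqcup\beta_1\quad\mbox{uniformly in }s\in S.
\]
By (b), we have $\Psi(F_B)\leq_*Z'$, and so $F_B\leq_*\Psi^{-1}(Z')$.
Therefore $\Psi^{-1}(Z')\not\leq_*\bigsqcup_{s\notin B}(T_s\sqcup\beta_1)$, and Lemma \ref{lem:cancel}(3) gives
\[
\Psi^{-1}(O')\sqcap z\leq T_s\sqcup\beta_1\quad\mbox{uniformly in }s\in S.
\]
By (d), $\Psi(z)\sqcap O'\leq T'_s\sqcup\beta_2$ uniformly in $s\in S$.
In particular, $\Psi(z)\sqcap Q'_s\leq T'_s\sqcup\beta_2$ uniformly in $s\in B$.
By the $s$-$m$-$n$ theorem, $\Psi(z)\leq I_s$ uniformly in $s\in B$.
The conclusion follows from (e).
\end{proof}

\section{The cone theorem}\label{sec:cone}

\subsection{Total oracles}

We now apply Theorem \ref{thm:uniformity} to the graph of a total multifunction.
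Let $S$ be the disjoint union of $\N$ and $\N^2$.
Thus, a sequence indexed by $S$ has an ultrafilter $u_n$ for each input $n$, and an ultrafilter $u_{n,m}$ for each pair of an input $n$ and an output $m$.
We keep the conventions of Section \ref{sec:uniformity}.

\begin{prop}\label{prop:total}
Let $\Psi\colon[D,\top]\to[D',\top]$ be normal, and let $(u_s)_{s\in S}$ be independent over a set $\G$ which contains $D$.
Then there is $\beta$ with the following property.
If $h$ is a total multifunction and $\Psi^{-1}(h)\equiv f$ for some $f\in\G$, then there is an oracle $y$, which is not linked, such that
\[
h\sqcap y\leq f\sqcup u_S\sqcup\beta.
\]
\end{prop}

\begin{proof}
Put $T_{n,m}=D\sqcup u_n\sqcup u_{n,m}$.
For a nonempty set $B\subseteq\N^2$, the join of all $T_{n,m}$ with $(n,m)\notin B$ is reducible to $D\sqcup u_{-B}$.
So, by Observation \ref{obs:independent}, the family $(T_{n,m})$ satisfies the hypothesis of Theorem \ref{thm:uniformity}.
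Let $\gamma$ be given by that theorem.

For $k\in\N$, put
\[
B_k=\N\setminus\{k\}\subseteq S,\qquad R_k=F_{B_k},\qquad P_k=D\sqcup u_{-B_k}.
\]
Note that $P_k$ includes $u_k$ and all $u_{n,m}$.
Hence $R_k\leq P_j$ for $j\neq k$, and $T_{k,m}\leq P_k$.
So there is $\beta'$ such that the oracles $P'_k=\Psi(P_k)\sqcup\beta'$ satisfy
\begin{align}
\Psi(R_k)&\leq P'_j&&\mbox{uniformly in }(j,k)\mbox{ with }j\neq k,\label{eq:R}\\
\Psi(T_{k,m})\sqcup\gamma&\leq P'_k&&\mbox{uniformly in }(k,m).\label{eq:T}
\end{align}
Put
\[
O=\bigsqcup_{k\in\N}R_k,\qquad O'=\bigsqcup_{k\in\N}\Psi(R_k),\qquad Z'=M(P'_j)_{j\in\N}.
\]
For each $k$, we have $R_k\leq\Psi^{-1}(O')$ and $\Psi^{-1}(Z')\leq_*P_k$.
So there is $\beta$ such that
\begin{equation}\label{eq:beta}
O\leq\Psi^{-1}(O')\sqcup\beta,\qquad\Psi^{-1}(Z')\leq P_k\sqcup\beta\quad\mbox{uniformly in }k.
\end{equation}

We show that this $\beta$ works.
Let $h$ and $f$ be as in the statement, and let $G=\{(n,m):m\in h(n)\}$.
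Let $Y$ be the family of all sets of the form
\[
\{\langle n,m,a\rangle:(n,m)\in G,\ a\in A_n\},\quad\mbox{where $A_n\in u_n$ for all }n.
\]
Clearly $Y\leq T_{n,m}$ uniformly in $(n,m)\in G$.
By the choice of $\gamma$ and (\ref{eq:T}),
\begin{equation}\label{eq:Y}
\Psi(Y)\leq P'_k\quad\mbox{uniformly in }(k,m)\in G.
\end{equation}

\begin{claim}
$O'\sqcap\Psi(Y)\leq h\sqcup Z'$.
\end{claim}

\begin{proof}
An input for $O'$ specifies a number $k$ and an input for $\Psi(R_k)$.
\Ar asks $h$ for some $m\in h(k)$.
He then computes an index $e$ such that $\tau_{e,j}$ is the following strategy for $P'_j$.
If $j\neq k$, it solves the instance of $\Psi(R_k)$ by (\ref{eq:R}), and gives a left output.
If $j=k$, it solves the instance of $\Psi(Y)$ by (\ref{eq:Y}), and gives a right output.
Each of these strategies forces the target set, so the query $e$ to $Z'$ solves the problem.
\end{proof}

By applying $\Psi^{-1}$ to the claim, we obtain $\Psi^{-1}(O')\sqcap Y\leq f\sqcup\Psi^{-1}(Z')$.
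By (\ref{eq:beta}), distributivity, and $D\leq f$, it follows that
\[
O\sqcap Y\leq f\sqcup u_{-B_k}\sqcup\beta\quad\mbox{uniformly in }k.
\]

Finally, we have $\{h(k)\}\sqcap R_k\leq O\sqcap Y$ uniformly in $k$.
To see this, let the target be $h(k)\oplus C$, where $C\in R_k$.
\Ar queries the $k$th component of $O$ together with $Y$.
\Ni plays $C$ for $O$, and for $Y$ she takes $A_k=\N$, and $A_n=C$ for $n\neq k$.
An answer to $O$ belongs to $C$.
An answer $\langle n,m,a\rangle$ to $Y$ gives $m\in h(k)$ if $n=k$, and $a\in C$ if $n\neq k$.
Now Lemma \ref{lem:key} yields the required $y$.
\end{proof}

We cannot cancel $y$ directly, since we do not know that $f$ is filtered.
However, its image under $\Psi$ is reducible to the join of $h$ with an ultrafilter, so we can cancel on the other side.

\begin{theorem}\label{thm:total}
Let $g$ be centred, and let $\Phi\colon[g,\top]\to[g',\top]$ be an order isomorphism.
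Then there is an ultrafilter $\V\geq g\sqcup g'$ such that $\Phi(x)=x$ for every total oracle $x\geq\V$.
\end{theorem}

\begin{proof}
Let $\Psi\colon[D,\top]\to[D',\top]$ be a normal restriction of $\Phi$, as in Proposition \ref{prop:normal}.
Let $\G$ consist of $D$ and of the oracles $\Psi^{-1}(h)$ for all total multifunctions $h$.
Then $|\G|\leq\cc$.
Take $(u_s)_{s\in S}$ by Lemma \ref{lem:independent}, and $\beta$ by Proposition \ref{prop:total}.
The oracle $D\sqcup u_S\sqcup\beta$ is centred, so by Proposition \ref{prop:centred} and Lemma \ref{lem:centred} its image under $\Psi$ lies below an ultrafilter $\V_0$.

Let $h$ be a total multifunction, and take $y$ as in Proposition \ref{prop:total}.
By applying $\Psi$, we get
\[
\Psi(h)\sqcap\Psi(y)\leq h\sqcup\V_0.
\]
Since $\dn\leq_*y$, normality gives $\dn\leq_*\Psi(y)$, so $\Psi(y)$ is not linked.
The oracle $h\sqcup\V_0$ is filtered.
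By Lemma \ref{lem:cancel}(1), we conclude that $\Psi(h)\leq h\sqcup\V_0$.

Now let $x$ be total, with $\V_0\leq x<\top$.
Every total multifunction $h\leq x$ satisfies $\Psi(h)\leq x$, and hence $h\leq\Phi^{-1}(x)$.
By Lemma \ref{lem:phoa}, $x\leq\Phi^{-1}(x)$, that is, $\Phi(x)\leq x$.

Since $g'$ is centred, the same argument applies to $\Phi^{-1}$.
It gives an ultrafilter $\V_1\geq g$ such that $x\leq\Phi(x)$ for all total $x\geq\V_1$.
Take an ultrafilter $\V\geq\V_0\sqcup\V_1$.
\end{proof}

\subsection{Arbitrary oracles}

It remains to deal with oracles whose domains are complicated.
The idea is that a total oracle can let \Me certify that a number belongs to such a domain.

\begin{theorem}[Cone Theorem]\label{thm:cone}
Let $g$ be centred, and let $\Phi\colon[g,\top]\to[g',\top]$ be an order isomorphism.
Then there is an ultrafilter $\U\geq g\sqcup g'$ such that $\Phi(x)=x$ for every $x\geq\U$.
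\end{theorem}

\begin{proof}
Take $\V$ as in Theorem \ref{thm:total}.
Let $\G$ consist of representatives of $\Phi(h\sqcup\V)$ and $\Phi^{-1}(h\sqcup\V)$ for all partial multifunctions $h$.
Let $(u_n)_{n\in\N}$ be independent over $\G$, and put
\[
R_k=\bigcap_{n\neq k}u_n,\qquad W=\V\sqcup\bigsqcup_{n\in\N}u_n.
\]
The oracle $W$ is total and ultra.
In particular, $\Phi(W)=W$.

\begin{claim}
For every partial multifunction $h$, we have $h\leq\Phi(h\sqcup W)$.
\end{claim}

\begin{proof}
Put $X_k=\{0\}$ and $H_k=h(k)$ for $k\in\dom(h)$, and $X_k=H_k=\emptyset$ for the other $k$.
Consider the total oracles
\[
p=\{(k,X_k\oplus C):k\in\N,\ C\in R_k\},\quad q=\{(k,H_k\oplus C):k\in\N,\ C\in R_k\}.
\]
A left answer to the query $k$ to $p$ guarantees that $k\in\dom(h)$.
Hence $q\leq p\sqcup h$.
Let $f\in\G$ represent $\Phi(h\sqcup\V)$, and note that $\V\leq f$.
Since $\Phi$ fixes $p\sqcup\V$ and $q\sqcup\V$, we get $q\leq p\sqcup f$.

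We have $p\leq u_k$ uniformly in $k\in\dom(h)$.
Indeed, the query $k$ can be answered by the left output $0$, and a query $j\neq k$ can be answered by $u_k$, since $R_j\subseteq u_k$.
Therefore
\[
\{h(k)\}\sqcap R_k\leq q\leq f\sqcup u_k\quad\mbox{uniformly in }k\in\dom(h).
\]
Apply Lemma \ref{lem:key} with $B_k=\N\setminus\{k\}$ and a computable $\beta$.
We obtain a total oracle $y$, which is not linked, such that $h\sqcap y\leq f\sqcup W$.
By distributivity, $(h\sqcup\V)\sqcap(y\sqcup\V)\leq f\sqcup W$.
Since $\Phi^{-1}$ fixes $y\sqcup\V$ and $W$, it follows that
\[
\Phi^{-1}(h\sqcup\V)\sqcap y\leq h\sqcup W.
\]
The right-hand side is filtered, so $\Phi^{-1}(h\sqcup\V)\leq h\sqcup W$ by Lemma \ref{lem:cancel}(1).
By applying $\Phi$, we obtain the claim.
\end{proof}

Let $W\leq x<\top$.
By the claim, every partial multifunction $h\leq x$ satisfies $h\leq\Phi(x)$.
By Lemma \ref{lem:phoa}, $x\leq\Phi(x)$.
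The properties of $\V$ and $\G$ which we used are symmetric in $\Phi$ and $\Phi^{-1}$, so we also have $x\leq\Phi^{-1}(x)$.
Hence $\Phi(x)=x$.
Finally, $\Phi(\top)=\top$, and by Lemma \ref{lem:centred} there is an ultrafilter $\U\geq W$.
\end{proof}

\begin{cor}
For every automorphism $\Phi$ of the lattice of Lawvere-Tierney topologies on $\Eff$, there is an ultrafilter $\U$ such that $\Phi(x)\sqcup\U=x\sqcup\U$ for every topology $x$.
\end{cor}

\begin{proof}
The identity topology is centred.
For $\U$ as in Theorem \ref{thm:cone}, we have $\Phi(x)\sqcup\U=\Phi(x\sqcup\U)=x\sqcup\U$.
\end{proof}

In other words, every subtopos and its image have the same intersection with the subtopos given by $\U$.

\begin{remark}
The cone above an ultrafilter $\U$ is as large as the whole lattice.
By Lemma \ref{lem:forced}, an ultra oracle bounds only countably many functions, and only countably many ultrafilters.
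Hence the map $x\mapsto x\sqcup\U$ is countable-to-one on the Turing degrees, and also on the $2^\cc$ ultrafilters on $\N$.
\end{remark}

\subsection{Failure of homogeneity}

Proposition \ref{prop:centred} already shows that the cone above $\Err_{1/k}$ is not isomorphic to the whole lattice.
By \cite{Kih}, this is the topology of computation with error probability $1/k$.
We now separate cones with centred bases.

\begin{theorem}\label{thm:homogeneity}
For each nonprincipal ultrafilter $\U$, there are at most $\cc$ nonprincipal ultrafilters $\V$ such that $[\U,\top]$ and $[\V,\top]$ are isomorphic.
Hence there are $2^\cc$ subtoposes of $\Eff$ whose lattices of subtoposes are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Let $S$ be the disjoint union of $\N$ and $\N^2$, and fix $(u_s)_{s\in S}$ independent over $\{\U\}$.
Put $d=\U\sqcup u_S$.
This is an ultra oracle which depends only on $\U$.

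Let $\Psi\colon[\U,\top]\to[\V,\top]$ be an isomorphism.
It is normal by Proposition \ref{prop:normal}.
Take $\beta$ as in Proposition \ref{prop:total}.
If $h\leq\V$ is a total multifunction, then $\Psi^{-1}(h\sqcup\V)=\U$.
So $h\sqcap y\leq d\sqcup\beta$ for some $y$ which is not linked, and $h\leq d\sqcup\beta$ by Lemma \ref{lem:cancel}(1).
By Lemma \ref{lem:phoa}, we obtain $\V\leq d\sqcup\beta$.
Thus $\V\subseteq d_\tau$ for some strategy $\tau$, and then $\V=d_\tau$ by Lemma \ref{lem:forced}.

There are only $\cc$ strategies, which proves the first assertion.
The second follows, since there are $2^\cc$ nonprincipal ultrafilters on $\N$ \cite[Chapter 7]{Jec}.
\end{proof}

This number is the largest possible, as there are only $2^\cc$ oracles.

\section{Future work}

The automorphism problem itself is left open.

\begin{question}
Is the lattice of Lawvere-Tierney topologies on $\Eff$ rigid?
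Is there at least a single centred topology above which all automorphisms are the identity?
\end{question}

Our base depends on the automorphism in two ways.
It contains a Turing oracle which stores countably many reductions, and it contains ultrafilters which are chosen according to the images of the multifunctions.
A positive answer along our lines would have to control both.

Theorem \ref{thm:homogeneity} uses bases which are not bounded by any Turing degree.
Thus, the closest analogue of Rogers' homogeneity problem also remains open.

\begin{question}
Is there a noncomputable function $\beta$ such that $[\beta,\top]$ is isomorphic to the whole lattice?
\end{question}

By Theorem \ref{thm:cone}, any such isomorphism is the identity on the cone above an ultrafilter.

\end{document}
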